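\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ze}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Cluster tilted algebras and denominators of cluster variables}
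\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simply laced Dynkin type, Caldero, Chapoton and Schiffler identified the
exponent of $x_i$ in the denominator of a cluster variable $x_M$ with the
dimension of $\Ext^1(T_i,M)$ in the cluster category. This is not true in
general. We prove a formula valid for every cluster of every acyclic
skew-symmetric cluster algebra: the exponent is the largest number of
generators needed by an $\End(T_i)$-submodule of $\Ext^1(T_i,M)$. It is also
the corank of a general nilpotent endomorphism of $T_i$ on this space. The
first description holds for an arbitrary quiver whenever the module in
question has Loewy length at most two, and it can fail in Loewy length three.
We also exhibit an acyclic cluster algebra in which two variables of the same
cluster have the same denominator.
\end{abstract}

\setcounter{section}{-1}

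\section{Introduction}

In a cluster algebra of Fomin and Zelevinsky, every cluster variable is a
Laurent polynomial in the variables $x_1,\ldots,x_n$ of any given cluster
\cite{FZ1}. The exponents in its denominator form its denominator vector. One
of the first aims of the categorical approach to cluster algebras was to
explain these integers by representation theory.

For the types $A,D,E$, Caldero, Chapoton and Schiffler \cite{CCS} showed that
the quiver of a cluster is the quiver of the endomorphism algebra of the
corresponding tilting object $T=\oplus T_i$ in the cluster category $\C$. They
described the exchange relations by triangles, and they proved
\cite[Theorem 4.4]{CCS} that the exponent of $x_i$ in the denominator of $x_M$
is $\dim\Ext^1_\C(T_i,M)$. The first two results have since been extended to
all acyclic cluster algebras \cite{BMR1,CK}, and quivers with potentials
describe the relations and cover all skew-symmetric cluster algebras
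\cite{BIRS,DWZ1,DWZ2}. The third result, which is the one we improve here,
does not extend as it stands. It holds for acyclic clusters \cite{CK}, but Buan,
Marsh and Reiten \cite{BMR2} showed that it fails as soon as some $T_i$ has a
non-scalar endomorphism. They conjectured that there is no other obstruction.
Corrected formulas are known in affine type \cite{BM} and for surfaces
\cite{FST,Yu}.

The closest work to ours is that of Fei \cite[Theorem A]{Fei}. For finite
dimensional Jacobian algebras, he identifies the difference between dimension
and denominator with a \emph{Hessian defect}, which compares the second
derivative of the potential with a general matrix of paths. This is an exact
expression, but it involves the potential and the whole representation. In
terms of $H=\Ext^1_\C(T_i,M)$ and of the radical $\m$ of $\End_\C(T_i)$, he
bounds the exponent $d_i$ by
\begin{equation}\label{fei}
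\dim H/\m H\ \le\ d_i\ \le\ \dim H-r ,
\end{equation}
where $r$ is the largest rank of an element of $\m$ on $H$, and where the
potential is very general for the first inequality. These bounds imply the
conjecture of Buan, Marsh and Reiten. They can be arbitrarily far apart, even
for cluster tilted algebras (Example \ref{wild}).

In this paper we determine $d_i$ from the module $H$ alone. For every cluster
of every acyclic cluster algebra, wild types included, we prove that
$$d_i\ =\ \max_{U\subset H}\ \dim U/\m U\ =\ \dim H-r,$$
where $U$ runs over the submodules of $H$ (Theorem \ref{cluster}). The first
equality comes from a result on arbitrary quivers with arbitrary nondegenerate
potentials, with no finiteness assumption: the maximum is always an upper bound
for $d_i$, and it equals $d_i$ whenever $\m^2H=0$ (Theorem \ref{main}). One
would like to remove this last hypothesis. This is impossible, since the
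formula fails for a module with $\m^3H=0$ (Example \ref{sharp}). For such
longer modules we obtain bounds and a sufficient condition for equality, but
not a formula.

It is then natural to ask whether the denominator conjecture
\cite[Conj.\ 7.6]{FZ4}, which asserts that cluster monomials are determined by
their denominators, holds for all clusters of an acyclic cluster algebra. It
holds in finite type \cite{FG2}, and for cluster variables in affine type
\cite{FG1}. Fei \cite{Fei} disproved the general conjecture by two cluster
variables in rank four. We have not determined whether his quiver is mutation
equivalent to an acyclic one. We show by explicit examples that the conjecture
fails in acyclic cluster algebras, even for two variables of a single cluster
(Theorem \ref{counter}).

Section \ref{cta} collects what we need on cluster categories and on modules
over local algebras. In section \ref{ca} we recall the representations attached
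to cluster variables and prepare a convenient initial seed. The main theorems
are proved in section \ref{cad} and applied in section \ref{appl}. The Appendix
contains a general result on exchange triangles, which is used only for the
equality $d_i=\dim H-r$.

\section{Cluster tilted algebras}\label{cta}

We work over $\CC$, and all cluster algebras are skew-symmetric. Let $\Delta$
be a finite quiver without oriented cycles, $D$ the bounded derived category of
$\CC\Delta$, $F=\tau^{-1}[1]$, and $\C=D/F$ the cluster category \cite{BMRRT}.
It is triangulated \cite{Keller}, it has finite dimensional morphism spaces,
and it is 2-Calabi--Yau: there are natural isomorphisms
$\Hom_\C(M,N[2])\cong\Hom_\C(N,M)^*$. As in \cite{CCS}, we write
$[M,N]^1_\C=\dim\Ext^1_\C(M,N)$.

By \cite{BMRRT,BMR1,CK}, there is a bijection $M\mapsto x_M$ from the
indecomposable rigid objects of $\C$ to the variables of the cluster algebra of
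$\Delta$, under which tilting objects correspond to clusters. Put
$x_{M\oplus N}=x_Mx_N$. If $\overline T\oplus M$ and $\overline T\oplus M'$ are
tilting objects related by a mutation, then $[M,M']^1_\C=1$, there are
non-split triangles
\begin{equation}\label{triangles}
M'\to B\to M\stackrel{\ze}{\to}M'[1],\qquad
M\to B'\to M'\stackrel{\ze'}{\to}M[1]
\end{equation}
with $B,B'\in\operatorname{add}\overline T$, and the exchange relation is
$x_Mx_{M'}=x_B+x_{B'}$.

The following lemma is well known, see \cite[section 2]{BMR2}.

\begin{lemma}\label{square}
If $X$ is an indecomposable rigid object of $\C$, then the radical $\m$ of
$\End_\C(X)$ satisfies $\m^2=0$.
\end{lemma}
\begin{proof}
Up to a shift, $X$ is an indecomposable rigid $\CC\Delta$-module. Then
$\End_D(X)=\CC$, and $\Hom_D(X,F^aX)=0$ for $a\ne0,1$ because $\CC\Delta$ is
hereditary. Hence $\m=\Hom_D(X,FX)$, and products of elements of $\m$ lie in
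$\Hom_D(X,F^2X)=0$.
\end{proof}

Now let $R$ be a local algebra with maximal ideal $\m$ and $R/\m=\CC$. We
consider finite dimensional $R$-modules, on either side. The minimal number of
generators of a module $U$ is $\nu(U)=\dim U/\m U$. The next notion is due to
Watanabe \cite{Wa} in the case of commutative Artinian rings.

\begin{definition}
The \textup{Dilworth number} $\dil H$ of an $R$-module $H$ is the maximum of
$\nu(U)$ over all submodules $U$ of $H$.
\end{definition}

\begin{lemma}\label{dilworth}
\begin{itemize}
\item[(1)] If $0\to U'\to U\to U''\to0$ is exact, then
$\nu(U)\le\nu(U')+\nu(U'')$.
\item[(2)] $\dil H$ is the largest dimension of a semisimple subquotient of
$H$. In particular $\dil H=\dil H^*$. Moreover $\dil$ is additive on direct
sums.
\item[(3)] For every $\phi\in\m$ we have $\dil H\le\dim\ker(\phi|_H)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) holds because $U\mapsto U/\m U$ is right exact. A subquotient $U/U'$ is
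semisimple exactly when $\m U\subset U'$, which gives the first part of (2).
Additivity follows from (1). For (3), note that
$\nu(U)\le\dim U/\phi U=\dim\ker(\phi|_U)$.
\end{proof}

\section{Cluster algebras}\label{ca}

Let $Q$ be any finite quiver without loops and 2-cycles, and let
$x_1,\ldots,x_n$ be the initial cluster of its cluster algebra. For a cluster
monomial $x$, let $d_i(x)$ be the negative of the smallest exponent of $x_i$ in
the Laurent expansion of $x$. Thus $d_i(x_j)=-\delta_{ij}$, and $d_i$ is
additive on products. If $zz'=p+p'$ is an exchange relation, then
\begin{equation}\label{rec}
d_i(z)+d_i(z')=\max\{d_i(p),d_i(p')\}.
\end{equation}
This recurrence is valid for any choice of coefficients, so that $d_i$ does not
depend on that choice \cite[(7.6), (7.7)]{FZ4}.

Fix a nondegenerate potential $W$ on $Q$ and let $J$ be the completed Jacobian
algebra \cite{DWZ1}. It may be infinite dimensional. Our $J$-modules are finite
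dimensional, hence nilpotent, and $S_j$ is the simple module at $j$. For a
module $N$ and a vertex $j$, let $N_{\inn}$ be the sum of the spaces $N_l$ over
the arrows $l\to j$, and $N_{\out}$ the sum over the arrows $j\to l$. There are
maps
$$N_{\inn}\stackrel{\alpha}{\longrightarrow}N_j
\stackrel{\beta}{\longrightarrow}N_{\out}
\stackrel{\gamma}{\longrightarrow}N_{\inn},$$
where $\alpha,\beta$ are given by the arrows and $\gamma$ by the second cyclic
derivatives of $W$. The defining relations of $J$ which start or end at $j$ say
that $\gamma\beta=0$ and $\alpha\gamma=0$. It follows that
\begin{equation}\label{simples}
\begin{gathered}
\Hom(S_j,N)\cong\ker\beta,\qquad \Ext^1(S_j,N)\cong\ker\gamma/\im\beta,\\
\Ext^1(N,S_j)\cong(\ker\alpha/\im\gamma)^*.
\end{gathered}
\end{equation}

Derksen, Weyman and Zelevinsky attach to each cluster variable $x$ a module
$M(x)$, by mutating a negative simple representation. It is zero exactly when
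$x$ is initial. Mutating the initial seed amounts to mutating the potential and
the representation.

\begin{theorem}\label{dwz}
\textup{\cite[Theorems 1.7 and 5.1, Corollary 7.2]{DWZ2}}
Let $x$ be a non-initial cluster variable and $M=M(x)$.
\begin{itemize}
\item[(1)] The $g$-vector of $x$ is given by
$g_j=\dim\Ext^1(S_j,M)-\dim\Hom(S_j,M)$. With principal coefficients,
$$x=\sum_{e}\chi(\Gr_e(M))\,y^e\prod_j
x_j^{\,g_j+\sum_{l\to j}e_l-\sum_{j\to l}e_l},$$
where $\Gr_e(M)$ is the variety of submodules of dimension vector $e$.
\item[(2)] $\dim\End(M)+\sum_j g_j\dim M_j=0$.
\item[(3)] The matrix whose columns are the $g$-vectors of any one cluster is
invertible, and none of its rows has entries of both signs. Mutating the
initial seed at $j$ changes the sign of the entry $g_j$ of each $g$-vector, and
does not alter the $g$-vectors with $g_j=0$.
\end{itemize}
\end{theorem}

In (3), the $g$-vector of $x_j$ is the $j$-th unit vector. We now fix a vertex
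$i$, and from here on $\alpha,\beta,\gamma$ refer to this vertex. The next two
lemmas are known in essence, see \cite{Fei} for the first and \cite{AS} for the
second. We give proofs since $J$ need not be finite dimensional.

\begin{lemma}\label{max}
For $x$ non-initial and $M=M(x)$, we have
$$d_i(x)=\dim M_i-\dim\ker\gamma+\max_{N\subset M}\,
(\dim N_{\out}-\dim N_{\inn}),$$
where $\gamma$ is taken on $M$ and $N$ runs over the submodules of $M$.
\end{lemma}
\begin{proof}
By (\ref{simples}) we have $g_i=\dim\ker\gamma-\dim M_i$. In view of Theorem
\ref{dwz}(1), it remains to see that the maximum is attained at a dimension
vector $e$ with $\chi(\Gr_e(M))\ne0$. It is attained at a vertex $e$ of the
convex hull of the dimension vectors of submodules. If $N,N'\in\Gr_e(M)$, the
dimension vectors of $N+N'$ and $N\cap N'$ add up to $2e$, so both equal $e$.
Hence $\Gr_e(M)$ is a point.
\end{proof}

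\begin{lemma}\label{rigid}
If $N$ is a submodule of $M=M(x)$, then $\Ext^1(N,M)=0$.
\end{lemma}
\begin{proof}
Assume $M\neq0$. Replace $J$ by its quotient by the paths of length greater
than $2\dim M$. This does not change $\Ext^1(N,M)$ or $\Ext^1(S_j,M)$. Let
$0\to M\to I^0\to I^1$ be a minimal injective presentation. By Theorem
\ref{dwz}(1),
$$\dim\Hom(M,I^1)-\dim\Hom(M,I^0)=\sum_j g_j\dim M_j,$$
so Theorem \ref{dwz}(2) says that $\Hom(M,I^0)\to\Hom(M,I^1)$ is onto. Every
map $N\to I^1$ extends to $M$. Hence $\Hom(N,I^0)\to\Hom(N,I^1)$ is onto as
well, and $\Ext^1(N,M)=0$.
\end{proof}

Let $R=e_iJe_i$, where $e_i$ is the idempotent at $i$. This is a local algebra,
whose maximal ideal $\m$ is topologically spanned by the oriented cycles at
$i$. The space $M(x)_i$ is an $R$-module.

\begin{lemma}\label{invariance}
\begin{itemize}
\item[(1)] Mutating the initial seed at a vertex $j\ne i$ changes neither
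$d_i(x)$, nor the space $M(x)_i$, nor the set of operators by which $\m$ acts
on it.
\item[(2)] Passing to the opposite quiver with potential leaves $d_i(x)$
unchanged and replaces $M(x)$ by its dual.
\end{itemize}
\end{lemma}
\begin{proof}
At most one of the two monomials in the exchange relation of $x_j$ contains
$x_i$, so $d_i(x_j')=0$. Thus the old and the new function $d_i$ agree on the
mutated cluster, and they agree everywhere by (\ref{rec}).

The mutation of a representation at $j$ has two steps \cite[section 10]{DWZ1}.
The first keeps the spaces $M_l$ for $l\ne j$ and the arrows not incident with
$j$. Each path of length two through $j$ is replaced by an arrow acting in the
same way. Each new path of length two through $j$ acts, up to sign, as a second
derivative of $W$, which is a combination of old paths of positive length. So
the cycles at $i$ span the same operators before and after. The second step is
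a change of arrows followed by the removal of arrows which act by zero. This
proves (1). Statement (2) holds because the exchange relations do not change
when all arrows are reversed, and the mutation of representations is self-dual.
\end{proof}

The following lemma is a form of the enough $g$-pairs property of Cao and Li
\cite{CL}.

\begin{lemma}\label{adapted}
Let $C$ be any cluster. After mutating the initial seed at suitable vertices
different from $i$, all variables of $C$ satisfy $g_j\ge0$ for all $j\ne i$.
\end{lemma}
\begin{proof}
We use induction on the number of mutations leading to $C$, the case of the
initial cluster being clear. Suppose that the initial seed has been chosen to
suit a cluster, and mutate this cluster at $k$. Only the column $k$ of its
matrix of $g$-vectors changes. By Theorem \ref{dwz}(3), a row $j\ne i$ which
now has a negative entry is zero outside the column $k$, and at most one row of
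the matrix can be zero outside this column. If there is such a row $j$ with a
negative entry, mutate the initial seed at $j$. The other columns do not
change, and the entry in position $(j,k)$ becomes positive. The same argument
then shows that no row other than the $i$-th has a negative entry.
\end{proof}

Finally, let $Q$ be the quiver of the cluster of a tilting object
$T=\oplus T_i$ of $\C$, with $x_i=x_{T_i}$, and let $W$ be obtained by mutation
from the zero potential on $\Delta$. Then $J$ is the cluster tilted algebra of
$T$ \cite{BIRS,KY}, and $M(x_N)=\Ext^1_\C(T,N)$ \cite[section 4]{Pl}. In
particular,
\begin{equation}\label{bridge}
R=\End_\C(T_i)\qquad\textup{and}\qquad M(x_N)_i=\Ext^1_\C(T_i,N).
\end{equation}
Depending on conventions, one has to take opposite algebras and dual modules
here. By Lemma \ref{dilworth}(2), this does not affect Dilworth numbers.

\section{Cycles and denominators}\label{cad}

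We first compare $d_i(x)$ with the Dilworth number of $M(x)_i$ for an arbitrary
quiver. Then we specialize to cluster categories.

\begin{theorem}\label{main}
Let $Q$ be a finite quiver without loops and 2-cycles, with any nondegenerate
potential. Let $i$ be a vertex, $x\ne x_i$ a cluster variable, and $H$ the
$R$-module $M(x)_i$.
\begin{itemize}
\item[(1)] We have
$\ \max\{\dim H/\m H,\ \dim\soc H\}\le d_i(x)\le\dil H$.
\item[(2)] If $\dil(H/\soc H)<\dil H$ or $\dil(\m H)<\dil H$, then
$d_i(x)=\dil H$.
\item[(3)] If $\m^2H=0$, then $d_i(x)=\dil H$.
\end{itemize}
\end{theorem}

By Lemma \ref{dilworth}(3), part (1) contains the bounds (\ref{fei}), without
the assumptions on the potential.

\begin{proof}
If $x$ is initial, then $H=0$ and $d_i(x)=0$. Suppose it is not, and put
$M=M(x)$. For a submodule $N$ of $M$, let $\alpha_N$ and $\gamma_N$ be the
restrictions of $\alpha$ and $\gamma$. Lemma \ref{max} can be written as
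\begin{equation}\label{eqmax}
d_i(x)=\max_{N\subset M}\,\big(\dim H-\dim\ker\gamma+\dim\ker\gamma_N
-\dim\coker\gamma_N\big).
\end{equation}

We start with the upper bound. Given $N$, put $U=\beta^{-1}(N_{\out})$. Every
cycle at $i$ begins with an arrow of $\beta$ and ends with an arrow of
$\alpha$. Hence $\m U\subset\alpha(N_{\inn})\subset N_i\subset U$, and $U$ is a
submodule of $H$. Since $\alpha\gamma=0$, we get
$\dim\m U\le\dim\coker\gamma_N$. Since $\gamma\beta=0$, the map $\beta$ embeds
$H/U$ into $\ker\gamma/\ker\gamma_N$. So the term of $N$ in (\ref{eqmax}) is at
most
$$\dim H-\dim H/U-\dim\m U=\nu(U).$$
This proves $d_i(x)\le\dil H$.

For the rest of (1) and for (2), it is enough to treat the statements involving
$\soc H$. The others follow by duality, using Lemmas \ref{invariance}(2) and
\ref{dilworth}(2). By Lemmas \ref{invariance}(1) and \ref{adapted}, we may
assume that $g_j\ge0$ for all $j\ne i$, and we may again assume that $x$ is not
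initial.

If $S_j$ embeds in $M$, then $\Ext^1(S_j,M)=0$ by Lemma \ref{rigid}, so
$g_j<0$. Therefore the socle of $M$ is concentrated at $i$. It is non-zero, so
$\Ext^1(S_i,M)=0$, that is, $\ker\gamma=\im\beta$. We claim that
$\ker\beta=\soc H$. One inclusion is clear. Conversely, if $h\in H$ and
$\m h=0$, then the submodule of $M$ generated by the components of $\beta(h)$
vanishes at $i$. It has zero socle, so it is zero. Consequently
$$\dim H-\dim\ker\gamma=\dim\soc H,$$
and the choice $N=0$ in (\ref{eqmax}) gives $d_i(x)\ge\dim\soc H$. This
completes the proof of (1).

Now let $U$ be a submodule of $H$, and let $N=JU$ be the submodule of $M$ that
it generates. Then $N_i=U$ and $\im\alpha_N=\m U$. By (\ref{simples}),
$$\dim\coker\gamma_N=\dim\m U+\dim\Ext^1(N,S_i).$$
Moreover $\ker\gamma_N$ contains $\beta(U)$, whose dimension is at least
$\dim U-\dim\soc H$. Thus (\ref{eqmax}) gives
\begin{equation}\label{eqlow}
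d_i(x)\ \ge\ \nu(U)-\dim\Ext^1(N,S_i).
\end{equation}

Put $\delta=\dil H$ and suppose that $\dil(H/\soc H)<\delta$. Among the
submodules of $H$ with $\nu=\delta$, choose a minimal one $U$ and a maximal one
$V$. By (\ref{eqlow}), statement (2) will follow if $\Ext^1(N,S_i)=0$ for
$N=JU$. Suppose on the contrary that there is a non-split sequence
$$0\to S_i\to\widetilde N\to N\to0,$$
and put $\widetilde U=\widetilde N_i$. This is an extension of the $R$-module
$U$ by the line $S_i$.

We have $S_i\subset\m\widetilde U$. Otherwise $S_i$ would have a complementary
$R$-submodule in $\widetilde U$, and the $J$-module generated by this
complement would split the sequence. It follows that
$\nu(\widetilde U)=\nu(U)=\delta$. It also follows, by Nakayama's lemma, that a
proper submodule $K$ of $\widetilde U$ has a proper image $\overline K$ in $U$.
Then $\nu(\overline K)\le\delta-1$ by the minimality of $U$, and
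$\nu(K)\le\nu(\overline K)+1$ by Lemma \ref{dilworth}(1). Hence
\begin{equation}\label{eqK}
\nu(K)\le\delta\qquad\textup{for every submodule $K$ of $\widetilde U$.}
\end{equation}

If $\soc H$ were contained in $\m V$, we would have $\nu(V/\soc H)=\delta$,
against our assumption. So we can choose $z\in\soc H$ with $z\notin\m V$. Since
$\beta(z)=0$, there is a homomorphism $S_i\to M$ with image $\CC z$. By Lemma
\ref{rigid} it extends to a homomorphism $\xi:\widetilde N\to M$. With
$K=\widetilde U\cap\xi^{-1}(V)$, we have an exact sequence of $R$-modules
$$0\to K\to V\oplus\widetilde U\to V+\xi(\widetilde U)\to0.$$
By Lemma \ref{dilworth}(1) and (\ref{eqK}),
$$\nu\big(V+\xi(\widetilde U)\big)\ \ge\ \nu(V)+\nu(\widetilde U)-\nu(K)\ \ge\
\delta.$$
The maximality of $V$ forces $\xi(\widetilde U)\subset V$. But then
$z\in\xi(S_i)\subset\m\,\xi(\widetilde U)\subset\m V$, a contradiction. This
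proves (2).

Finally suppose that $\m^2H=0$, so that $\m H\subset\soc H$. If (2) does not
apply, then
$$\dil H=\dil(\m H)\le\dim\soc H\le d_i(x)$$
by (1). This proves (3).
\end{proof}

We can now extend \cite[Theorem 4.4]{CCS} to all acyclic cluster algebras.

\begin{theorem}\label{cluster}
Let $\{x_1,\ldots,x_n\}$ be any cluster of the cluster algebra of an acyclic
quiver, and let $T=\oplus T_i$ be the corresponding tilting object. Let $M$ be
an indecomposable rigid object of $\C$ which is not a summand of $T$. Then
$$x_M=\frac{P(x_1,\ldots,x_n)}{\prod_{i=1}^n x_i^{d_i}},\qquad
d_i=\dil\Ext^1_\C(T_i,M)=[T_i,M]^1_\C-r_i(M).$$
Here $P$ is a polynomial divisible by no $x_i$, the Dilworth number is taken
over $\End_\C(T_i)$, and $r_i(M)$ is the largest rank of a nilpotent
endomorphism of $T_i$ acting on $\Ext^1_\C(T_i,M)$.
\end{theorem}

In Dynkin type $\End_\C(T_i)=\CC$ by \cite[Lemma 1.1]{CCS}, so that $r_i(M)=0$
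and we recover the original formula.

\begin{proof}
Fix $i$, put $X=T_i[-1]$ and $H(N)=\Hom_\C(X,N)=\Ext^1_\C(T_i,N)$. This is a
right module over $\End_\C(X)$. By (\ref{bridge}), Lemma \ref{square} and
Theorem \ref{main}(3), we have $d_i(x_N)=\dil H(N)$ for every indecomposable
rigid $N\not\cong T_i$. This is the first formula.

Let $c(N)=\dim H(N)-r_i(N)$ be the smallest dimension of the kernel of an
element of $\m$ on $H(N)$. The minimum is attained on a dense open subset of
$\m$, so $c$ is additive on direct sums. By Lemma \ref{dilworth}(3) we have
$d_i(x_N)\le c(N)$. We prove equality for the summands $N\not\cong T_i$ of each
tilting object, by induction on the number of mutations from $T$. For the
summands of $T$ both sides are zero.

Suppose that equality is known for $\overline T\oplus M$, and let
$M'\not\cong T_i$ be the other complement of $\overline T$, with triangles
(\ref{triangles}). Choose $\phi\in\m$ of maximal rank on each of $H(M)$,
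$H(M')$, $H(B)$, $H(B')$. Write $H=H(M')$, and let $K$ be the kernel of $\phi$
on $H$. Since $\m^2=0$, we have
$$H\phi\ \subset\ H\m\ \subset\ \soc H\ \subset\ K.$$
If $\dim K/H\phi\le1$, then $H\phi=H\m$ or $\soc H=K$. So $c(M')$ is the
dimension of $H/H\m$ or of $\soc H$, and $c(M')\le\dil H=d_i(x_{M'})$.

If $\dim K/H\phi\ge2$, then $[T_i,M']^1_\C\ge2$. Hence $T_i$ is neither a
summand of $\overline T$ nor isomorphic to $M$, and the induction hypothesis
applies to $M$, $B$ and $B'$. By Proposition \ref{exchange} of the Appendix and
(\ref{rec}),
$$c(M')\ \le\ \max\{c(B),c(B')\}-c(M)\ =\ d_i(x_{M'}).$$
This completes the induction.
\end{proof}

The condition $\m^2H=0$ in Theorem \ref{main}(3) cannot be weakened to
$\m^3H=0$.

\begin{example}\label{sharp}\upshape
Consider an annulus with one puncture and one marked point on each boundary
component. Take a triangulation containing the loop $i$ which is based at the
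puncture and separates the two boundary components. Its quiver consists of two
triangles glued at $i$,
$$i\xrightarrow{\ b_s\ }j_s\overset{c_s,\,c_s'}{\rightrightarrows}l_s
\xrightarrow{\ a_s\ }i\qquad(s=1,2).$$
Compose paths from right to left, and put $u=a_1c_1'b_1$ and $v=a_2c_2'b_2$.
The potential
$$W=a_1c_1b_1+a_2c_2b_2+uv$$
is nondegenerate by \cite{Lab}. The derivatives with respect to $c_s$ give
$b_sa_s=0$, whence $u^2=v^2=0$. Those with respect to $a_s$ and $b_s$ give
$a_sc_sb_s=-uv=-vu$. So $R$ is a quotient of $\CC[u,v]/(u^2,v^2)$, and
$\m^3=0$.

Let $x$ be the variable of the loop $i$ with both ends notched. The
intersection number of \cite[Definition 8.4, Theorem 8.6]{FST} gives
$d_i(x)=-1+2=1$. The dimension of $H=M(x)_i$ is given by the intersection
number which counts the pairs of differently tagged ends, so $\dim H=4$; see
\cite{Yu} for both numbers. One of the three layers $\m^aH/\m^{a+1}H$ has
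dimension at least $2$. Hence $\dil H\ge2>d_i(x)$. By Lemma \ref{dilworth}(3),
the formula $d_i=\dim H-r$ fails here too.
\end{example}

\section{Applications}\label{appl}

The first application concerns the validity of the uncorrected formula. For
very general potentials with finite dimensional Jacobian algebra it is due to
Fei \cite{Fei}.

\begin{corollary}
For any quiver, any nondegenerate potential and any cluster variable
$x\ne x_i$, we have $d_i(x)=\dim M(x)_i$ if and only if every oriented cycle at
$i$ acts by zero on $M(x)_i$.
\end{corollary}
\begin{proof}
Put $H=M(x)_i$. If $\m H=0$, both bounds in Theorem \ref{main}(1) equal
$\dim H$. Otherwise $H$ is not semisimple, and $d_i(x)\le\dil H<\dim H$.
\end{proof}

In particular, as conjectured in \cite{BMR2}, the formula of \cite{CCS} holds
for a tilting object $T$ whenever all the $\End_\C(T_i)$ are one dimensional.
In the following wild example, the exponent is far from the lower bounds of
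Theorem \ref{main}(1).

\begin{example}\label{wild}\upshape
Let $m\ge2$, and let $\Delta$ be obtained from
$$v_1\leftarrow u_1\to t\leftarrow u_2\to v_2$$
by adding a vertex $w$ with one arrow $u_1\to w$, $m$ arrows $w\to v_1$, $m$
arrows $u_2\to w$ and one arrow $w\to v_2$. Let $M$ be the indecomposable
module which vanishes at $w$ and has dimension one at the other vertices. Take
as initial cluster the one obtained from $\Delta$ by mutation at $w$.

Since $M_w=0$ and the potential on $\Delta$ is zero, the mutated representation
has the space $H=M_{\inn}\oplus M_{\out}$ at $w$. The cycles which act
non-trivially are those using an original arrow $u_s\to v_s$. Thus
$H=H_1\oplus H_2$, where $\m$ acts on $H_1=\CC\oplus\CC^m$ by all maps
$\CC\to\CC^m$, and on $H_2=\CC^m\oplus\CC$ by all maps $\CC^m\to\CC$. Both
summands have Dilworth number $m$. We obtain
$$\dim H/\m H=\dim\soc H=m+1,\qquad d_w(x_M)=2m,\qquad\dim H=2m+2.$$
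\end{example}

For an acyclic initial cluster there is no correction term, and cluster
monomials are determined by their denominators because rigid modules are
determined by their dimension vectors. The next theorem shows that this
property can be lost after two mutations of the initial cluster. Its proof uses
only (\ref{rec}).

\begin{theorem}\label{counter}
For suitable initial clusters, the following hold.
\begin{itemize}
\item[(1)] In an acyclic cluster algebra of rank $4$, two distinct monomials in
the variables of one cluster have the same denominator vector.
\item[(2)] In an acyclic cluster algebra of rank $8$, two distinct variables of
one cluster have the same denominator vector.
\end{itemize}
\end{theorem}
\begin{proof}
In both cases we start from a seed $(z_j)$ whose quiver is acyclic and has two
non-adjacent vertices $p,q$. The initial cluster is obtained from it by
mutating at $p$ and $q$. So the denominator vector of $z_j$ is the $j$-th unit
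vector for $j=p,q$, and the negative of this vector otherwise. We mutate the
seed $(z_j)$ and call $j_1,j_2$ the successive new variables at a vertex $j$. A
label on an arrow denotes its multiplicity.

(1) Take the quiver with arrows $a\xrightarrow{2}p\to b$ and
$a\to q\xrightarrow{2}b$, and mutate at $a,b,p,q$. In the coordinates
$(a,b,p,q)$, the new variables have the following denominator vectors.
$$\begin{array}{ll}
z_a\,a_1=1+z_p^2z_q\qquad&(1,0,2,1)\\
z_b\,b_1=1+z_pz_q^2&(0,1,1,2)\\
z_p\,p_1=a_1^2+b_1&(2,1,3,2)\\
z_q\,q_1=a_1+b_1^2&(1,2,2,3)
\end{array}$$
Both $p_1b_1$ and $q_1a_1$ have the denominator vector $(2,2,4,4)$.

(2) Take the quiver with arrows
$$\begin{array}{lllll}
a\to c,&b\to c,&a\xrightarrow{3}p,&a\xrightarrow{2}q,&b\to q,\\
c'\to a',\ &c'\to b',\ &q\xrightarrow{3}a',\ &p\xrightarrow{2}a',\ &p\to b'.
\end{array}$$
The involution $\sigma$ which exchanges $p$ with $q$, and $a,b,c$ with
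$a',b',c'$, reverses all arrows. Mutate at $a,b,c,a,b$. In the coordinates
$(a,b,c;\,p,q;\,a',b',c')$ we find the following vectors.
$$\begin{array}{ll}
z_a\,a_1=1+z_cz_p^3z_q^2\qquad&(1,0,0;\,3,2;\,0,0,0)\\
z_b\,b_1=1+z_cz_q&(0,1,0;\,0,1;\,0,0,0)\\
z_c\,c_1=1+a_1b_1&(1,1,1;\,3,3;\,0,0,0)\\
a_1a_2=c_1+z_p^3z_q^2&(0,1,1;\,0,1;\,0,0,0)\\
b_1b_2=c_1+z_q&(1,0,1;\,3,2;\,0,0,0)
\end{array}$$
Next mutate at $a',b',c',a',b'$, which gives the images of these vectors under
$\sigma$. The arrows at $p$ are now $a\xrightarrow{3}p$, $c'\xrightarrow{3}p$,
$p\xrightarrow{3}c$, $p\xrightarrow{2}a'$ and $p\to b'$. Thus
$$z_p\,p_1=a_2^3\,(c_1')^3+c_1^3\,(a_2')^2\,b_2'.$$
The two monomials have the denominator vectors $(0,3,3;\,9,12;\,3,3,3)$ and
$(3,3,3;\,13,12;\,1,2,3)$. Hence $p_1$ has the denominator vector
$$(3,3,3;\,12,12;\,3,3,3).$$
This vector is fixed by $\sigma$, so it is also the denominator vector of
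$q_1$. The vertices $p$ and $q$ are still non-adjacent. Mutating at both of
them gives a cluster which contains $p_1$ and $q_1$ as two distinct variables.
\end{proof}

\appendix
\section{Appendix}

Here $\C$ may be any 2-Calabi--Yau triangulated category with finite
dimensional morphism spaces. Let $X$ be a rigid object whose endomorphism
algebra $R$ is local, with radical $\m$, and put $H(N)=\Hom(X,N)$. Let $M,M'$
be rigid objects with $[M,M']^1_\C=1$ and with non-split triangles
(\ref{triangles}). The behaviour of $\dim H(N)$ on such triangles was studied
in \cite{BMR2}. We prove a corresponding statement for the kernel of a general
element of $\m$.

Fix $\phi\in\m$ of maximal rank on $H(M)$ and on $H(M')$, and write
$K(N)=\{h\in H(N)\mid h\phi=0\}$. Then
\begin{equation}\label{generic}
K(N)\,\m\subset H(N)\phi\qquad\textup{for }N=M,M'.
\end{equation}
Indeed, if $\psi\in\m$ induced a non-zero map from the kernel of $\phi$ to its
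cokernel, then $\phi+t\psi$ would have larger rank for general $t$.

\begin{proposition}\label{exchange}
Suppose that the image of $K(M')$ in $H(M')/H(M')\phi$ has dimension at least
$2$. Then $\dim K(M)+\dim K(M')$ is equal to $\dim K(B)$ or to $\dim K(B')$.
\end{proposition}

\begin{proof}
Choose a triangle
$X\stackrel{\phi}{\to}X\stackrel{u}{\to}Z\stackrel{v}{\to}X[1]$. For every
object $N$, the elements of $K(N)$ are the maps $fu$ with $f:Z\to N$, and
\begin{equation}\label{image}
h\in H(N)\phi\quad\Longleftrightarrow\quad h[1]\,v=0 .
\end{equation}

Suppose first that $\ze f=0$ for all $f:Z\to M$. Then every such $f$ lifts to
$B$, so $K(B)\to K(M)$ is onto. The kernel $L$ of $H(M')\to H(B)$ consists of
the maps $\ze[-1]h$ with $h:X\to M[-1]$. Since $\ze\,h[1]\,v=0$, we have
$L\subset H(M')\phi$ by (\ref{image}). Therefore the cokernel of $\phi$ on
$H(M')/L$ has dimension $\dim K(M')$, and so does its kernel. This kernel is
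the kernel of $K(B)\to K(M)$. Hence $\dim K(B)=\dim K(M)+\dim K(M')$. In the
same way, the equality holds for $B'$ if $\ze'g=0$ for all $g:Z\to M'$.

It remains to exclude the case where there is an $f:Z\to M$ with $\ze f\ne0$
and where the map $g\mapsto\ze'g$ is non-zero. In this case the linear map
$$\Hom(M',Z[1])\to\Hom(M',M[1])=\CC\ze',\qquad y\mapsto f[1]\,y,$$
is non-zero, because its dual sends $\ze$ to $\ze f$. For $y:M'\to Z[1]$, the
element $v[1]y$ of $\Hom(M',X[2])\cong H(M')^*$ is a linear form $\eta_y$. The
forms obtained in this way are exactly those which vanish on $H(M')\phi$. By
hypothesis, the bilinear form
$$\Hom(Z,M')\times\Hom(M',Z[1])\to\CC,\qquad(g,y)\mapsto\eta_y(gu)$$
has rank at least $2$. A vector space is not the union of two proper subspaces,
so we can choose $g$ such that $\ze'g\ne0$ and such that $y\mapsto\eta_y(gu)$
is not a multiple of $y\mapsto f[1]y$. Then we can choose $y$ with
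$$\eta_y(gu)=0\qquad\textup{and}\qquad f[1]\,y=\ze'.$$

The element $v[1]\,ygu$ of $\Hom(X,X[2])\cong R^*$ is the form
$\psi\mapsto\eta_y(gu\psi)$. It vanishes on $1$ by the choice of $y$, and on
$\m$ by (\ref{generic}). So it is zero, and $ygu$ factors through $u[1]$. Since
$X$ is rigid, $ygu=0$. Hence $yg=wv$ for some $w:X[1]\to Z[1]$. Again by
rigidity $v[1]w=0$, and therefore
$$yg=u[1]\,\psi[1]\,v\qquad\textup{for some }\psi\in R.$$

By hypothesis there is a $g_0:Z\to M'$ with $g_0u\notin H(M')\phi$. Since $M'$
is rigid, we have $g_0[1]\,y=0$, and thus
$$(g_0u\psi)[1]\,v=g_0[1]\,yg=0.$$
By (\ref{image}), $g_0u\psi\in H(M')\phi$. Together with (\ref{generic}), this
shows that $\psi\in\m$. Now $fu\psi\in K(M)\m\subset H(M)\phi$, and
(\ref{image}) gives
$$\ze'g=f[1]\,yg=(fu\psi)[1]\,v=0 ,$$
which contradicts the choice of $g$.
\end{proof}

\end{document}
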